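\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\la}{\lambda}

\begin{document}
\title{The spectrum of a random supertropical matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the spectrum of a random $n\times n$ supertropical matrix. For independent Gumbel entries, the model is exactly solvable in every dimension. We prove the following.
\begin{itemize}
\item An explicit formula gives the joint law of any eigenvalue, its multiplicity, and its tangible eigenvector. The suitably normalized eigenvector of the highest eigenvalue has independent coordinates.
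\item The number of eigenvalues above a given level has a closed-form distribution and Gaussian fluctuations.
\item The eigenvalues obey a limit law given by a Bessel function. The same law holds for all continuous distributions in the Gumbel domain of attraction, including the Gaussian.
\item The expected number of distinct eigenvalues is asymptotic to $c\,n^{3/4}$, with $c$ explicit, and multiplicities are of order $n^{1/4}$. Thus almost all monomials of the characteristic polynomial are inessential.
\end{itemize}
\end{abstract}
\maketitle

\section{Introduction}

Izhakian and Rowen \cite{IR} showed that adjoining ghost elements to the max-plus algebra restores much of classical spectral theory. Every tangible root of the characteristic polynomial $f_A=|\la I+A|$ is a supertropical eigenvalue with a tangible eigenvector. Their diagonalization result concerns the separable matrices, whose $n$ eigenvalues are distinct. The eigenvalues also have a classical meaning: they are the orders of magnitude of the eigenvalues of a generic lift of $A$ to a valued field \cite{ABG}.

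One would like to know what this spectrum looks like for a typical matrix. Where do the eigenvalues lie, how many of them are distinct, and what are the eigenvectors? In classical algebra such questions were first answered by solving the Gaussian ensemble exactly \cite{Gin,EKS}. Here we solve its tropical counterpart.

We use logarithmic notation throughout. All matrices have tangible real entries, and sums and products are the ordinary ones. As a real function,
\begin{equation}\label{char}
f_A(\la)=\max_{0\le k\le n}\bigl(\alpha_k+(n-k)\la\bigr),
\end{equation}
where $\alpha_0=0$ and $\alpha_k$ is the highest weight of a $k$-multicycle, that is, of a union of disjoint cycles on $k$ vertices. The \textbf{eigenvalues} are the corners of $f_A$, and the \textbf{multiplicity} $m(\la)$ is the jump in slope. Let $k(\la)$ be the number of eigenvalues greater than $\la$, counted with multiplicity; it is the least $k$ attaining the maximum in \eqref{char}. Let $D(A)$ be the number of distinct eigenvalues. Then $f_A$ has $D(A)+1$ essential monomials.

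A \textbf{Gumbel matrix} has independent entries with $\Pb(a_{ij}\le t)=\exp(-e^{-t})$. This distribution is stable under maxima, as the Gaussian is under sums. Our answers are expressed through the modified Bessel functions $K_0,K_1$. For $s>0$ put
\begin{equation}\label{functions}
\rho=1-2\sqrt s\,K_1(2\sqrt s),\qquad \tau=2sK_0(2\sqrt s),\qquad
\sigma=\rho-\tau,\qquad y=\log\frac{\rho}{s}.
\end{equation}

The main result (Theorem~\ref{main}) expresses the law of the eigenvalues, multiplicities and eigenvectors of a Gumbel matrix as a mixture of ensembles of $n$ independent variables. A companion formula (Theorem~\ref{count}) gives the law of $k(\la)$. We deduce that a fraction $\rho(s)$ of the eigenvalues exceed $\log n+y(s)$, with Gaussian fluctuations (Theorem~\ref{clt}), and that this limit law is universal (Theorem~\ref{univ}). Finally (Theorem~\ref{mult} and Corollary~\ref{distinct}),
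\begin{equation}\label{const}
\E D(A)\sim n^{3/4}\,\frac{\Gamma(3/4)}{\Gamma(1/2)}
\int_0^\infty\Bigl(\frac{\sigma\tau}{\rho}\Bigr)^{1/2}\bigl(\sigma+s(1-\rho)\bigr)^{1/4}\,\frac{ds}{s}.
\end{equation}
So, in contrast to the classical case, a typical matrix has highly multiple eigenvalues.

The closest earlier work concerns single features of \eqref{char}. The coefficient $\alpha_n$ is the value of a random assignment problem \cite{Ald1}. The highest eigenvalue is the extreme cycle mean, studied for exponential weights in \cite{MW}. A close relative of $\alpha_k$ is treated by the cavity method in \cite{Ald2}. Tropical polynomials with independent coefficients have only logarithmically many distinct roots \cite{BT}. For classical matrices with heavy-tailed entries there is a limit law \cite{BCC}, and ours may be viewed as its analog at tail index zero. The essential monomials can be computed in polynomial time \cite{BB}, and eigenvectors attached to all the roots are studied in max-plus terms in \cite{NWW}.

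Three ideas are borrowed. Brunet and Derrida \cite{BD} used Gumbel entries to solve a model of products of independent max-plus matrices. Changing variables from the entries to dual potentials, and summing over trees of tight edges, comes from work on the random assignment problem \cite{Mor}. The link between weighted trees and the birthday problem is from \cite{CP}.

We prove \eqref{const} only in expectation, and only for Gumbel entries. Our results do not address worst-case questions, such as the complexity of computing the inessential coefficients.

\section{Eigenvectors and tight graphs}

\begin{defn}
The bipartite multigraph $\mathcal G_\la$ has the rows and columns of $A$ as its vertices. It has a \textbf{matrix edge} of weight $a_{ij}$ from row $i$ to column $j$, for all $i,j$, and a \textbf{scalar edge} of weight $\la$ from row $i$ to column $i$. For $x\in(\R\cup\{-\infty\})^n$ with some finite entry, put
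\[z_i=\max(a_{i1}+x_1,\ \dots,\ a_{in}+x_n,\ \la+x_i).\]
An edge from row $i$ to column $j$ is \textbf{tight} if its weight plus $x_j$ equals $z_i$.
\end{defn}

\begin{rem}\label{dual}
(i) A perfect matching with $k$ matrix edges is a $k$-multicycle completed by scalar edges. Hence $f_A(\la)$ is the highest weight of a perfect matching. We call a matching of this weight \textbf{optimal}.

(ii) If $x$ is finite, every perfect matching has weight at most $\sum z_i-\sum x_j$, with equality iff all its edges are tight.

(iii) By \cite[\S7]{IR}, $x$ is a tangible supertropical eigenvector for $\la$ iff the supertropical product of $\la I+A$ with $x$ is ghost. This says that every row has at least two tight edges.
\end{rem}

We call $A$ \textbf{generic} if its entries are linearly independent over $\mathbb Q$. Independent entries with a continuous distribution are almost surely generic. A cycle of $\mathcal G_\la$ is \textbf{null} if the alternating sum of its weights is zero. Every cycle of tight edges is null.

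\begin{lem}\label{null}
If $A$ is generic, then $\mathcal G_\la$ has at most one null cycle, and the alternating count of scalar edges on it is nonzero.
\end{lem}

\begin{proof}
The scalar edges are disjoint, so a cycle contains matrix edges and is determined by them. Its alternating sum is $\langle\varepsilon,A\rangle+d\la$, where $\varepsilon\ne0$ has entries $0,\pm1$ and $d$ is the alternating count of scalar edges. If this sum vanishes, then $d\neq0$ by genericity. For a second null cycle, genericity gives $d'\varepsilon=d\varepsilon'$, so the two cycles have the same matrix edges.
\end{proof}

\begin{prop}\label{eigen}
Let $A$ be generic. A real $\la$ has a tangible eigenvector iff it is a corner of $f_A$. In this case the eigenvector is finite, and is unique up to an additive constant. Its tight edges form a connected graph with one cycle, in which every row has degree $2$. This graph contains exactly two perfect matchings, having $k(\la)$ and $k(\la)+m(\la)$ matrix edges.
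\end{prop}

\begin{proof}
Let $x$ be an eigenvector. There are at least $2n$ tight edges on the $2n$ vertices, and they contain at most one cycle. So there are exactly $2n$ of them, and they form a connected spanning graph with one cycle. In particular, $x$ is finite and each row has degree $2$. Viewing the rows as edges on the set of columns, we see that there are exactly two tight perfect matchings, which differ along the cycle. They are the optimal matchings, by Remark~\ref{dual}(ii). Their numbers of matrix edges differ by Lemma~\ref{null}, so $\la$ is a corner.

Conversely, let $\la$ be a corner. Two optimal matchings differ along null cycles, so there is a null cycle $Z$ and there are exactly two optimal matchings. Fix one of them, $M$. Define a digraph $\Delta$ on the columns as follows. For each edge $e\in M$, at column $c$, and each other edge $e'$ of the same row, at column $c'$, draw an arc $c\to c'$ of weight $w(e')-w(e)$, where $w$ denotes the weight in $\mathcal G_\la$. Then $\Delta$ is strongly connected. Its simple cycles have negative weight, except for the one given by $Z$, which has weight zero. By the first paragraph, the eigenvectors are the real solutions of
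\[x_c=\max_{c\to c'}\bigl(w(c\to c')+x_{c'}\bigr).\]
Fix a column $c_0$ on $Z$. The highest weight of a walk from $c$ to $c_0$ defines a solution. For any solution, the maximizing arcs lead from $c$ into a cycle of weight zero, hence to $c_0$. So $x_c-x_{c_0}$ equals that highest weight.
\end{proof}

\subsection{Patterns}

We now encode the tight graphs combinatorially.

\begin{defn}
A \textbf{pattern} consists of a partition $\{1,\dots,n\}=N\cup T\cup L$, a permutation $\pi$ of $C=N\cup T$, and a map $g:N\cup L\to\{1,\dots,n\}$. It assigns two edges to each row $i$, where $(i,j)$ denotes a matrix edge:
\[
\begin{array}{l|ccc}
 & i\in N& i\in T& i\in L\\ \hline
\text{first edge}&(i,\pi(i))&(i,\pi(i))&\text{scalar}\\
\text{second edge}&(i,g(i))&\text{scalar}&(i,g(i))
\end{array}
\]
The first edges form a perfect matching with $k=|C|$ matrix edges. The \textbf{successor} of a column is reached by following its first edge to a row, and then the second edge of that row. The \textbf{gain} of a cycle of the successor map is the number of its rows in $L$ minus the number in $T$. The pattern is \textbf{admissible} if there is exactly one cycle and its gain is positive.
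\end{defn}

By Proposition~\ref{eigen}, each eigenvalue of a generic matrix has a unique admissible pattern describing its tight edges. This pattern has $|C|=k(\la)$ and gain $m(\la)$.

A cycle of $\pi$ inside $T$ would give a cycle of negative gain, so from now on we assume there is none. List each cycle of $\pi$ in the order $c,\pi^{-1}(c),\pi^{-2}(c),\dots$, and cut it just before every element of $N$. The resulting lists, together with the singletons of $L$, are the \textbf{blocks}. The successor map runs along a block and leaves its last element through a row of $N\cup L$, the \textbf{exit} of the block. Each row of $N\cup L$ is the exit of exactly one block. Entering a block at $c$ contributes to the gain the amount
\[
d(c)=\begin{cases}1,&c\in L,\\ -(\text{the number of elements after $c$ in its block}),&c\in C.\end{cases}
\]

Given the blocks and a positive probability vector $(p_1,\dots,p_n)$, draw independent columns $c_1,c_2,\dots$ with law $p$. Define
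\begin{equation}\label{birthday}
\ell=\max\{j: c_1,\dots,c_j\text{ lie in distinct blocks}\},\qquad S=d(c_1)+\dots+d(c_\ell).
\end{equation}

\begin{lem}\label{comb}
\begin{enumerate}
\item[(i)] If $k\ge1$, then $|N|\,(k-1)!$ permutations of $C$ have no cycle inside $T$. For $N\neq\emptyset$, the blocks of a uniformly random one have the same law as those cut from a uniformly random cyclic order on $C$.
\item[(ii)] Let $R$ be a nonempty union of blocks. Consider the maps $g$, defined on the exits of the other blocks, under which every column eventually leads into $R$. Their total weight $\sum_g\prod_ip_{g(i)}$ is $p(R)$.
\item[(iii)] For any function $F$, the sum of $F(\mathrm{gain})\prod_ip_{g(i)}$, over the maps $g$ giving exactly one cycle, is $\E[F(S)/\ell]$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The case $N=\emptyset$ is clear. Otherwise, each family of blocks arises from $|N|!$ permutations, and from $(|N|-1)!$ of the $(k-1)!$ cyclic orders.

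(ii) This is the weighted form of Cayley's formula for rooted forests, applied to the set of blocks, which has total weight $1$.

(iii) A cycle through $j$ blocks is specified by the columns $c_1,\dots,c_j$ at which it enters them, up to $j$ rotations. It has weight $p_{c_1}\cdots p_{c_j}$ and gain $\sum d(c_i)$. By (ii), the other values of $g$ contribute the total $p$-mass of these $j$ blocks. This is the probability that $c_{j+1}$ falls into one of them.
\end{proof}

\section{The Gumbel ensemble}

Define three measures on $(0,\infty)$:
\[
\mu_N=\Bigl(\int_0^{1/h}re^{-r}\,dr\Bigr)dh,\qquad
\mu_T=h^{-1}e^{-1/h}\,dh,\qquad
\mu_L=h^{-2}e^{-1/h}\,dh.
\]
Then $\mu_N$ has mass $1$, and $\mu_C:=\mu_N+\mu_T=(1-e^{-1/h})\,dh$. The measure $\mu_L$ is the law of $e^G$ for a Gumbel variable $G$.

\begin{defn}\label{Ps}
For $s\ge0$, the ensemble $\Pb_s$ is as follows. Each index $i\le n$ independently receives a type, $N$, $T$ or $L$, and a value $h_i>0$. The respective subprobability laws are
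\[se^{-sh}\mu_N,\qquad se^{-sh}\mu_T,\qquad e^{-sh}\mu_L.\]
The set $C$ is put in uniformly random cyclic order and cut into blocks as above. Put $V=\sum h_i$ and $p_i=h_i/V$, and define $\ell,S$ by \eqref{birthday}. (If $N=\emptyset\neq T$, define them arbitrarily; this event will carry weight zero.)
\end{defn}

\begin{rem}\label{moments}
For $s>0$, the integrals $I_j=\int_0^\infty h^{j-1}e^{-sh-1/h}\,dh=2s^{-j/2}K_j(2\sqrt s)$ satisfy $sI_{j+1}=jI_j+I_{j-1}$. Hence $sI_1=I_{-1}=1-\rho$, $sI_0=\tau$ and $s^2I_2=1-\sigma$. It follows that the types $N,T,L$ have probabilities $\sigma,\tau,1-\rho$, which do sum to $1$. Writing $\xi=sh$, we also get
\begin{equation}\label{mom}
\E_s[\xi;L]=\tau,\qquad \E_s[\xi;C]=\sigma,\qquad \E_s[\xi;T]=s(1-\rho),\qquad \E_s\xi^2=2\sigma .
\end{equation}
In particular $\E_s\xi=\rho$. Note that $0<\sigma\le\min(s,\rho)$. Since $s\rho'=\tau$, the function $\rho$ increases from $0$ to $1$. Since $\rho/s=\int e^{-sh}\mu_C$, the function $y$ decreases from $+\infty$ to $-\infty$.
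\end{rem}

We normalize the eigenvector $x$ of an eigenvalue $\la$ by
\begin{equation}\label{norm}
\sum_je^{x_j}=e^\la,
\end{equation}
and put $h(\la)=(e^{x_1},\dots,e^{x_n})$. Thus $h(\la)$ records both the eigenvalue and the eigenvector.

\begin{thm}\label{main}
For a Gumbel matrix and any measurable $\Phi\ge0$,
\[
\E\sum_\la\Phi\bigl(k(\la),m(\la),h(\la)\bigr)
=\E_0\,\Phi(0,\ell,h)+\int_0^\infty\E_s\Bigl[|N|\,\frac{S^+}{\ell}\,\Phi(|C|,S^+,h)\Bigr]\frac{ds}{s},
\]
where the sum runs over the distinct eigenvalues and $S^+=\max(S,0)$.
\end{thm}

\begin{proof}
Fix an admissible pattern, with $|C|=k$ and gain $m$. We compute the contribution of the eigenvalues having this pattern.

The pattern has $n+|N|$ matrix edges, and on each of them $a_{ij}=z_i-x_j$. For $i\in T\cup L$ we have $z_i=\la+x_i$. So these entries are linear functions of $n+|N|$ parameters, namely $\la$, the differences $x_j-x_n$, and the $z_i$ with $i\in N$.

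We claim that the Jacobian is $\pm m$. Attach the form $z_i-x_j$ to each matrix edge of the pattern, and the form $z_i-x_i-\la$ to each scalar edge. For fixed $\la$, the forms on a spanning tree are unimodular coordinates for $(z,x)$ modulo translation. The alternating sum of the forms around the cycle is $\pm m\la$. So the $2n$ forms have determinant $\pm m$. Setting the scalar forms to zero eliminates $z_i$ for $i\in T\cup L$ without changing the determinant, which proves the claim. Replacing $(\la,(x_j-x_n)_j)$ by the vector $x\in\R^n$ normalized as in \eqref{norm} has Jacobian $\pm1$.

Put $h_j=e^{x_j}$, $V=e^\la=\sum h_j$, $p_j=h_j/V$ and $r_i=Ve^{-z_i}$. At the point $z_i-x_j$, the Gumbel distribution function equals $e^{-r_ip_j}$ and its density equals $r_ip_je^{-r_ip_j}$. The entries outside the pattern must lie below this point. The scalar edges impose $r_ih_i<1$ for $i\in N$, and $r_ih_i=1$ otherwise. Thus the pattern contributes the measure
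\[
m\;e^{-\sum r_i}\prod_{i\in C}r_ip_{\pi(i)}\prod_{i\in N\cup L}r_ip_{g(i)}\prod_{i\in N}\frac{dr_i}{r_i}\prod_{i=1}^n\frac{dh_i}{h_i}.
\]
Since $\pi$ permutes $C$, we have $\prod_Cr_ip_{\pi(i)}=V^{-k}\prod_Cr_ih_i$. Integrating over the $r_i$ with $i\in N$ leaves
\begin{equation}\label{weight}
m\,V^{-k}\prod_{i\in N\cup L}p_{g(i)}\ \prod_{i\in N}\mu_N(dh_i)\prod_{i\in T}\mu_T(dh_i)\prod_{i\in L}\mu_L(dh_i).
\end{equation}

Multiply by $\Phi$ and sum over $g$. By Lemma~\ref{comb}(iii), this replaces $m\,\Phi\prod p_{g(i)}$ by the expectation of $(S^+/\ell)\,\Phi(k,S^+,h)$. If $k=0$, then every index is in $L$ and $S=\ell$, giving the first term of the formula. If $k\ge1$, then by Lemma~\ref{comb}(i) the sum over $\pi$ is $|N|\,(k-1)!$ times an average over cyclic orders. Finally,
\[(k-1)!\,V^{-k}=\int_0^\infty s^k\prod_{i=1}^ne^{-sh_i}\,\frac{ds}s .\]
This turns the measures in \eqref{weight} into those of Definition~\ref{Ps}. Summing over the partitions gives the second term.
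\end{proof}

Restricting $\Phi$ to $k<j\le k+m$ yields the joint law of the $j$-th highest eigenvalue, its multiplicity and its eigenvector. For $j=1$ only the first term remains.

\begin{cor}
The normalized eigenvector $x$ of the highest eigenvalue of a Gumbel matrix has independent Gumbel coordinates, and that eigenvalue is $\log\sum_je^{x_j}$. Given $x$, its multiplicity is distributed as the number of draws before the first repetition, when sampling indices with probabilities proportional to $e^{x_j}$.
\end{cor}

\begin{example}
Take $n=2$. Only $|N|=|L|=1$ contributes to the integral in Theorem~\ref{main}. If $h$ and $h'$ are the values of types $N$ and $L$, the conditional mean of $S^+/\ell$ is $h'/(h+h')$. Hence
\[\E D(A)=1+2\iint\frac{h'}{(h+h')^2}\,\mu_N(dh)\,\mu_L(dh')=1+\frac23 .\]
As a check, the two eigenvalues are distinct iff $2\max(a_{11},a_{22})>a_{12}+a_{21}$. This event has probability $1-\int_0^\infty te^{-t}K_0(t)\,dt=\frac23$.
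\end{example}

The same computation, with a tree in place of a graph with one cycle, applies at a fixed level $\la$.

\begin{thm}\label{count}
For a Gumbel matrix, any real $\la$, and $1\le k<n$,
\[
\Pb\bigl(k(\la)=k\bigr)=\frac{n!}{(n-k)!}\,e^{-k\la}\,
\bigl(\mu_N*\mu_C^{*(k-1)}*\mu_L^{*(n-k)}\bigr)\bigl([0,e^\la]\bigr).
\]
\end{thm}

\begin{proof}
Almost surely $\mathcal G_\la$ has no null cycle, so the optimal matching is unique. If $k(\la)=k$, it has $n-k$ scalar edges. Choose one of them, at the index $o$, and let $x_c$ be the highest weight of a walk from $c$ to $o$ in the digraph $\Delta$ of Proposition~\ref{eigen}. The tight edges then form a spanning tree. It is described by a pattern with $o\in L$, in which $g(o)$ is omitted and every column leads to $o$. Conversely, such a tight tree determines the optimal matching, and determines $x$ up to a constant. Thus $(n-k)\Pb(k(\la)=k)$ is the sum of the probabilities of these rooted patterns.

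Integrate against a test function of $\la$, and change variables as in Theorem~\ref{main}. The Jacobian is now $\pm1$. Row $o$ has no second edge, so \eqref{weight} loses the factors $m$ and $p_{g(o)}$, and gains the factor $1/r_o=h_o$. By Lemma~\ref{comb}(ii), the sum over $g$ is $p_o=h_o/V$. So the index $o$ carries the measure $V^{-1}e^{-1/h_o}\,dh_o$, and the factor $V^{-1}$ converts $dV$ into $d\la$.

There are $\binom nk$ choices of $C$, and $n-k$ choices of $o$. The sum over $\pi$ gives $|N|(k-1)!$. Summing over $N\subseteq C$ with the weight $|N|$ marks one of the $k$ elements of $C$ as having type $N$. Consequently $\Pb(k(\la)=k)$ equals $\binom nk k!\,e^{-k\la}$ times the density at $e^\la$ of
\[\mu_N*\mu_C^{*(k-1)}*\mu_L^{*(n-k-1)}*(e^{-1/h}dh).\]
Since $e^{-1/h}=\mu_L([0,h])$, this proves the formula for almost every $\la$. Both sides are continuous in $\la$.
\end{proof}

\section{The limit law}

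\begin{thm}\label{clt}
Fix $s>0$, and put $v=1-\rho-(1-\rho^2/\sigma)^2$. Then $v>0$, and for Gumbel matrices
\[\frac{k\bigl(\log n+y(s)\bigr)-n\rho(s)}{\sqrt{nv}}\]
converges in distribution to a standard normal variable.
\end{thm}

\begin{proof}
Put $\la=\log n+y(s)$, so that $se^\la=n\rho$. Let $\Xi$ be a sum of independent copies of $\xi$: one conditioned on type $N$, then $k-1$ conditioned on $C$, and $n-k$ conditioned on $L$. Let $q_k$ be the density of $\Xi$ plus an independent standard exponential variable. Tilting the measures of Theorem~\ref{count} by $e^{-sh}$ gives
\[
\Pb\bigl(k(\la)=k\bigr)=\frac{n!\,e^{n\rho}(1-\rho)^{n-k}}{(n-k)!\,n^k}\cdot\frac\sigma\rho\cdot q_k(n\rho).
\]
Let $k=n\rho+u\sqrt n$ with $u$ bounded. By Stirling's formula, the first factor is
\[(1+o(1))\,(1-\rho)^{-1/2}e^{-u^2/(2(1-\rho))}.\]
By \eqref{mom}, $\Xi$ has mean $n\rho+u\delta\sqrt n+O(1)$ and variance $(1+o(1))n\beta^2$, where
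\[
\delta=\frac\sigma\rho-\frac\tau{1-\rho},\qquad
\beta^2=2\sigma-\frac{\sigma^2}\rho-\frac{\tau^2}{1-\rho}>0 .
\]
The two large groups of summands have bounded densities and finite variances, so the local limit theorem \cite[Chapter VII]{Pet} applies to each. It gives $\sqrt n\,q_k(n\rho)=\beta^{-1}\mathfrak n(u\delta/\beta)+o(1)$, where $\mathfrak n$ is the standard normal density.

Using $\rho=\sigma+\tau$, one checks that $\beta^2+(1-\rho)\delta^2=\sigma^2/\rho^2$ and $\rho(1-\rho)\delta=\sigma-\rho^2$. Therefore
\[
v=\frac{(1-\rho)\beta^2\rho^2}{\sigma^2}>0,\qquad \frac1v=\frac1{1-\rho}+\frac{\delta^2}{\beta^2}.
\]
So $\sqrt n\,\Pb(k(\la)=k)=v^{-1/2}\mathfrak n(u/\sqrt v)+o(1)$, uniformly for bounded $u$. This is a probability density in $u$, and the theorem follows.
\end{proof}

In particular, the empirical distribution of the eigenvalues, shifted by $-\log n$, converges in probability. The limit has density $\rho\tau/\sigma$ at the point $y(s)$.

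\subsection{Universality}

Now suppose that the entries are independent, with a continuous distribution in the Gumbel domain of attraction. This means that, for some $b_n$ and $c_n>0$,
\begin{equation}\label{domain}
n\,\Pb(a_{11}>b_n+c_nt)\to e^{-t}\qquad\text{for all real }t.
\end{equation}
The Gaussian, exponential and lognormal distributions are examples.

\begin{thm}\label{univ}
Under \eqref{domain}, for every $s>0$ we have $k\bigl(b_n+c_ny(s)\bigr)/n\to\rho(s)$ in probability.
\end{thm}

Replacing $a_{ij}$ by $(a_{ij}-b_n)/c_n$ transforms the eigenvalues in the same way, so we assume this has been done. We use the standard consequence of \eqref{domain} that
\begin{equation}\label{excess}
n\,\E(a_{11}-t)^+\to e^{-t}\qquad\text{for all real }t;
\end{equation}
see \cite[Theorem 1.2.5]{dHF}. Let $A^\theta$ be the matrix with entries $\max(a_{ij},-\theta)$. Clearly $f_{A^\theta}\ge f_A$.

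\begin{lem}\label{floor}
For every real $\la$ and $\epsilon>0$,
\[\lim_{\theta\to\infty}\limsup_{n\to\infty}\Pb\bigl(f_{A^\theta}(\la)-f_A(\la)>\epsilon n\bigr)=0.\]
\end{lem}

\begin{proof}
Take $\theta\ge|\la|$ large, and put $b=\lceil ne^{-2\theta/3}\rceil$ and $R=\lceil e^{\theta/3}\rceil$. Call an entry \textbf{good} if it is at least $-\theta$. For large $n$, the probability that some $b\times b$ submatrix has no good entry is at most $\binom nb^2\exp(-b^2e^\theta/(2n))$, which tends to $0$. Assume there is no such submatrix.

Take a multicycle attaining $f_{A^\theta}(\la)$, and delete its edges that are not good. This leaves some cycles intact and breaks the others into paths. By at most $n/R$ further deletions, cut these paths into pieces of at most $R$ vertices. Draw an arc from one piece to another if the entry leading from the end of the first to the start of the second is good.

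Any two disjoint sets of $b$ pieces are joined by an arc in each direction. By the depth-first search lemma of \cite{BKS}, a digraph with this property has a path missing fewer than $2b$ nodes. If there are at least $4b$ pieces, an arc from the last $b$ nodes of this path to its first $b$ nodes closes a cycle missing at most $4b$ pieces. Otherwise we take the empty cycle. Together with the intact cycles, this is a multicycle of $A$. The vertices of the missed pieces receive scalar edges.

Every row now has an edge of weight at least $-\theta$. So a row can lose weight only if it belongs to a missed piece or to one of the further deletions. Hence
\[
f_{A^\theta}(\la)-f_A(\la)\le2\theta\Bigl(\frac nR+4bR\Bigr)+\sum_{i,j}(a_{ij}-\theta)^+ .
\]
The first term is $O(n\theta e^{-\theta/3})$. The second has mean $(1+o(1))ne^{-\theta}$, by \eqref{excess}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{univ}]
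Let $B$ be a Gumbel matrix with $\log n$ subtracted from every entry. Couple each $a_{ij}$ monotonically with $b_{ij}$. Then
\[
\frac1n\,\E\bigl|f_{A^\theta}(\la)-f_{B^\theta}(\la)\bigr|
\le\int_{-\theta}^\infty\bigl|n\Pb(a_{11}>t)-n\Pb(b_{11}>t)\bigr|\,dt .
\]
The integral tends to $0$ by \eqref{domain}, \eqref{excess} and Scheff\'e's lemma. Applying Lemma~\ref{floor} to $A$ and to $B$, we get $(f_A(\la)-f_B(\la))/n\to0$ in probability, for each $\la$. By Theorem~\ref{clt}, the slope of $f_B/n$ at $y(s)$ converges to $1-\rho(s)$, which is continuous. Since $f_A$ is convex, its slopes are squeezed between difference quotients, so they have the same limit.
\end{proof}

\section{Multiplicities and essential monomials}

We return to Gumbel matrices, and analyze Theorem~\ref{main} as $n\to\infty$. Let $Q=\sum_Bp(B)^2$, summed over the blocks, and put
\[\kappa=\frac{2\bigl(\sigma+s(1-\rho)\bigr)}{\rho^2}.\]
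Let $\Lambda>0$ be a random variable with $\Pb(\Lambda>t)=e^{-\kappa t^2/2}$. Given $\Lambda$, let $W$ be normal with mean $0$ and variance $2\tau\Lambda/\sigma$.

\begin{lem}\label{conv}
Fix $s>0$. Under $\Pb_s$, the pair $(\ell/n^{1/2},\,S/n^{1/4})$ converges in distribution to $(\Lambda,W)$.
\end{lem}

\begin{proof}
The names of the indices are irrelevant here, so we may take the cyclic order to be the natural one. Prolonging the types and values to an infinite independent sequence affects at most two blocks. In that sequence, a column of $C$ is followed in its block by a geometric number $G$ of elements of $T$, with
\[\E G=\frac\tau\sigma,\qquad \E G^2=\frac\tau\sigma\Bigl(1+\frac{2\tau}\sigma\Bigr).\]
By \eqref{mom}, the means per index of $\sum\xi_cd(c)$, $\sum\xi_cd(c)^2$ and $\sum_B(\sum_{c\in B}\xi_c)^2$ are respectively
\[
\tau-\sigma\E G=0,\qquad \tau+\sigma\E G^2=\frac{2\tau\rho}\sigma,\qquad
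2\sigma+2\sigma\,\E G\,\frac{s(1-\rho)}\tau=\kappa\rho^2 .
\]
Each of these sums has variance $O(n)$, since block lengths have geometric tails and $\xi$ has moments of all orders. Also $n^{-1}\sum\xi_c\to\rho$. Hence, in probability,
\[
\sum p_cd(c)=O(n^{-1/2}),\qquad \sum p_cd(c)^2\to\frac{2\tau}\sigma,\qquad nQ\to\kappa,
\]
and moreover $\max p(B)\le n^{-0.9}$ and $\max|d(c)|\le n^{0.1}$ with probability tending to $1$.

Condition on blocks and values with these properties. Put $S_t=n^{-1/4}\sum_{i\le t\sqrt n}d(c_i)$. By the invariance principle, this process converges to a Brownian motion of variance $2\tau/\sigma$ per unit time.

Fix $t'\le t$ and a real $\theta$, and put $\chi=e^{\mathrm i\theta S_{t'}}$. Let $Y$ be the number of pairs $i<j\le t\sqrt n$ for which $c_i,c_j$ lie in the same block. Expand $\E[\chi\binom Yr]$ over sets of $r$ pairs. Sets containing overlapping pairs contribute $o(1)$, because $\sqrt n\max p(B)\to0$. The factor of $\chi$ belonging to any single draw tends uniformly to $1$. So the sets of disjoint pairs give
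\[\E\Bigl[\chi\binom Yr\Bigr]\to\frac{(\kappa t^2/2)^r}{r!}\,e^{-\theta^2t'\tau/\sigma}.\]
By the Bonferroni inequalities, $\E[\chi;\,Y=0]\to e^{-\kappa t^2/2}e^{-\theta^2t'\tau/\sigma}$.

The event $Y=0$ says that $\ell\ge\lfloor t\sqrt n\rfloor$. So the lemma holds with $\ell/\sqrt n$ rounded down to a multiple of any fixed $\eta>0$, and with the walk stopped at that time. Letting $\eta\to0$ and using the tightness of the process completes the proof.
\end{proof}

We also need a bound that is uniform in $s$.

\begin{lem}\label{bound}
For all $n$ and $s>0$ we have $\E_s(|N|/\ell)^{3/2}=O\bigl((n\sigma)^{3/4}\bigr)$, with an absolute constant.
\end{lem}

\begin{proof}
Given the blocks and values, a union bound over pairs gives $\Pb(\ell\le t)\le t^2Q$. Integrating, we get $\E\,\ell^{-3/2}\le4Q^{3/4}$. By Jensen's inequality it suffices to show that $\E_s|N|^2Q=O(n\sigma)$.

Given the types, two distinct indices share a block with probability at most $2/|N|$. Therefore
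\[\E_s|N|^2Q\le\E_s\Bigl[|N|^2\sum p_j^2\Bigr]+2n\sigma .\]
Here $|N|$ is binomial with mean $n\sigma$. If $n\sigma\le1$, we are done, since $\E_s|N|^2\le2n\sigma$. So assume $n\sigma>1$.

The event $\sum\xi_j\ge n\rho/2$ contributes at most
\[\frac4{(n\rho)^2}\,\E_s\Bigl[|N|^2\sum\xi_j^2\Bigr]=O\Bigl(\frac{(n\sigma)^3}{(n\rho)^2}\Bigr)=O(n\sigma).\]
For a sum of independent nonnegative variables, the probability of falling at least $a$ below the mean is at most $\exp(-a^2/(2\sum\E\xi_j^2))$. So the complementary event has probability at most $e^{-n\rho^2/(16\sigma)}\le e^{-n\sigma/16}$. By the Cauchy--Schwarz inequality it contributes $O((n\sigma)^2e^{-n\sigma/32})=O(1)$.
\end{proof}

For an eigenvalue $\la$, let $\gamma(\la)$ be the empirical distribution of the coordinates of its normalized eigenvector. Let $\gamma_s$ be the law of $\log h$, where $h$ has density
\[\bigl(s(1-e^{-1/h})+h^{-2}e^{-1/h}\bigr)e^{-sh}.\]
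We give the space of probability measures the weak topology.

\begin{thm}\label{mult}
Let $\varphi$ be bounded and continuous, and write
\[\varphi_\la=\varphi\bigl(\la-\log n,\ m(\la)/n^{1/4},\ \gamma(\la)\bigr),\qquad
\varphi_s=\varphi\bigl(y(s),W^+,\gamma_s\bigr).\]
For Gumbel matrices, summing over the distinct eigenvalues,
\begin{align}
n^{-3/4}\,\E\sum_\la\varphi_\la&\to\int_0^\infty\sigma\,\E\Bigl[\frac{W^+}\Lambda\,\varphi_s\Bigr]\frac{ds}s,\label{unweighted}\\
n^{-1}\,\E\sum_\la m(\la)\varphi_\la&\to\int_0^\infty\sigma\,\E\Bigl[\frac{(W^+)^2}\Lambda\,\varphi_s\Bigr]\frac{ds}s.\label{weighted}
\end{align}
\end{thm}

\begin{proof}
We may assume $0\le\varphi\le1$. Let $\Pi$ be the measure $\Pb_s\,ds/s$, and put
\[X=\frac{|N|}{\ell\sqrt n},\qquad U=\frac{S^+}{n^{1/4}},\qquad\omega=\Bigl(1-\frac{|C|}n\Bigr)^{1/2}.\]
Apart from the term of the highest eigenvalue, Theorem~\ref{main} expresses the two left sides as $\int XU\varphi\,d\Pi$ and $\int XU^2\varphi\,d\Pi$. Here $\varphi$ is evaluated at $\log(V/n)$, at $U$, and at the empirical distribution of the $\log h_j$. Fix $s$. By the law of large numbers and Lemma~\ref{conv}, these three arguments converge jointly with $X$ to $y(s)$, $W^+$, $\gamma_s$ and $\sigma/\Lambda$.

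For \eqref{weighted}, Fatou's lemma shows that the lower limit of the left side is at least the right side. When $\varphi=1$, the left side equals $1$, and the right side is $\int\tau\,ds/s=\int d\rho=1$. Applying the inequality to $1-\varphi$ as well proves \eqref{weighted}.

For \eqref{unweighted}, the highest eigenvalue is negligible, and we need only uniform integrability. Every matrix satisfies
\[\sum_\la m(\la)\Bigl(1-\frac{k(\la)}n\Bigr)^{-1/2}\le\sum_{j=1}^n\sqrt{n/j}\le2n.\]
So Theorem~\ref{main} gives $\int XU^2\omega^{-1}\,d\Pi\le2$, the integrand being zero when $U=0$. Note that $\omega\le1$ and $\E_s\omega^3\le1-\rho$. For any event $\mathcal E$, the Cauchy--Schwarz and H\"older inequalities, with Lemma~\ref{bound}, now give
\[
\Bigl(\int_{\mathcal E}XU\,d\Pi\Bigr)^2\le2\int_{\mathcal E}X\omega\,d\Pi
\le O(1)\int_0^\infty\sqrt\sigma\,\min\bigl(1-\rho,\Pb_s(\mathcal E)\bigr)^{1/3}\,\frac{ds}s .
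\]
The function $\sqrt\sigma(1-\rho)^{1/3}/s$ is integrable, since $\sigma\le s$ and $1-\rho$ decays faster than any power of $s$.

Take $\mathcal E=\{s\notin[1/J,J]\text{ or }XU>J\}$. For each $s$ the variables $XU$ are tight. So, by dominated convergence, the upper limit in $n$ of our bound tends to $0$ as $J\to\infty$. We may therefore replace $XU$ by $\min(XU,J)$ and restrict $s$ to $[1/J,J]$. Bounded convergence then applies, and letting $J\to\infty$ proves \eqref{unweighted}.
\end{proof}

Thus the eigenvalues near $\log n+y(s)$ have multiplicities of order $n^{1/4}$, and the coordinates of their eigenvectors follow the law $\gamma_s$.

\begin{cor}\label{distinct}
Formula \eqref{const} holds. In particular, a Gumbel matrix is separable with probability $O(n^{-1/4})$.
\end{cor}

\begin{proof}
Take $\varphi=1$ in \eqref{unweighted}. Since $\E\Lambda^{-1/2}=(\kappa/2)^{1/4}\,\Gamma(3/4)$, we have
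\[
\sigma\,\E\frac{W^+}\Lambda=\frac{\sqrt{\sigma\tau}}{\Gamma(1/2)}\,\E\Lambda^{-1/2}
=\frac{\Gamma(3/4)}{\Gamma(1/2)}\Bigl(\frac{\sigma\tau}\rho\Bigr)^{1/2}\bigl(\sigma+s(1-\rho)\bigr)^{1/4}.
\]
A separable matrix has $D(A)=n$, so the last assertion follows from Markov's inequality.
\end{proof}

We conjecture that $D(A)/n^{3/4}$ converges in probability to the constant in \eqref{const}, and that the same is true for Gaussian entries. The natural route to the first statement is a formula for pairs of eigenvalues, which we do not have.

\begin{thebibliography}{99}
\bibitem{ABG} M.~Akian, R.~Bapat and S.~Gaubert, Non-archimedean valuations of eigenvalues of matrix polynomials, \emph{Linear Algebra Appl.} 498 (2016).
\bibitem{Ald1} D.~Aldous, The $\zeta(2)$ limit in the random assignment problem, \emph{Random Structures Algorithms} 18 (2001).
\bibitem{Ald2} D.~Aldous, Percolation-like scaling exponents for minimal paths and trees in the stochastic mean field model, \emph{Proc. R. Soc. A} 461 (2005).
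\bibitem{BT} F.~Baccelli and N.~M.~Tran, Zeros of random tropical polynomials, random polygons and stick-breaking, \emph{Trans. Amer. Math. Soc.} 368 (2016).
\bibitem{BKS} I.~Ben-Eliezer, M.~Krivelevich and B.~Sudakov, The size Ramsey number of a directed path, \emph{J. Combin. Theory Ser. B} 102 (2012).
\bibitem{BCC} C.~Bordenave, P.~Caputo and D.~Chafa\"{\i}, Spectrum of non-Hermitian heavy tailed random matrices, \emph{Comm. Math. Phys.} 307 (2011).
\bibitem{BD} \'E.~Brunet and B.~Derrida, Exactly soluble noisy traveling-wave equation appearing in the problem of directed polymers in a random medium, \emph{Phys. Rev. E} 70 (2004).
\bibitem{BB} R.~E.~Burkard and P.~Butkovi\v{c}, Finding all essential terms of a characteristic maxpolynomial, \emph{Discrete Appl. Math.} 130 (2003).
\bibitem{CP} M.~Camarri and J.~Pitman, Limit distributions and random trees derived from the birthday problem with unequal probabilities, \emph{Electron. J. Probab.} 5 (2000).
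\bibitem{EKS} A.~Edelman, E.~Kostlan and M.~Shub, How many eigenvalues of a random matrix are real?, \emph{J. Amer. Math. Soc.} 7 (1994).
\bibitem{Gin} J.~Ginibre, Statistical ensembles of complex, quaternion, and real matrices, \emph{J. Math. Phys.} 6 (1965).
\bibitem{dHF} L.~de Haan and A.~Ferreira, \emph{Extreme Value Theory: An Introduction}, Springer, 2006.
\bibitem{IR} Z.~Izhakian and L.~Rowen, Supertropical matrix algebra, \emph{Israel J. Math.} 182 (2011).
\bibitem{MW} C.~Mathieu and D.~B.~Wilson, The min mean-weight cycle in a random network, \emph{Combin. Probab. Comput.} 22 (2013).
\bibitem{Mor} G.~Mordant, A central limit theorem for the random assignment problem, preprint, 2026.
\bibitem{NWW} Y.~Nishida, S.~Watanabe and Y.~Watanabe, On the vectors associated with the roots of max-plus characteristic polynomials, \emph{Appl. Math.} 65 (2020).
\bibitem{Pet} V.~V.~Petrov, \emph{Sums of Independent Random Variables}, Springer, 1975.
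\end{thebibliography}
\end{document}
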